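\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\des}{\operatorname{des}}
\newcommand{\C}{\mathcal{C}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf A Short Proof that the Eulerian Distribution\\[10pt] on Involutions is Unimodal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm {\small \noindent{\bf Abstract.}
Let $I_n(t)$ and $J_n(t)$ count by descents the involutions and the fixed-point
free involutions of $\{1,\ldots,n\}$. Guo and Zeng proved that $I_n(t)$ and
$J_{2n}(t)$ are unimodal. We give a short proof by showing that each of them is a
nonnegative combination of products $t^a(1+t)^j(1+t+t^2)^k$ with a common center
of symmetry. Both expansions come from one application of the Leibniz rule, and
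no two coefficients are ever compared.}

\section{Introduction}
A polynomial $\sum_k p_kt^k$ is \emph{unimodal} if its coefficients first weakly
increase and then weakly decrease. It is \emph{symmetric with center} $d/2$ if
$p_k=p_{d-k}$ for all $k$. Among polynomials with nonnegative coefficients, those
having both properties are closed under sums with a common center, and also under
products, where the centers add \cite[Proposition~1]{Stanley}. Indeed, they are the
nonnegative combinations of the blocks $t^a+t^{a+1}+\cdots+t^{d-a}$, and a product of
two blocks has coefficients $1,2,\ldots,m,\ldots,m,\ldots,2,1$.

For a permutation $\pi$ of $\{1,\ldots,n\}$, let $\des(\pi)$ be the number of indices
$i<n$ with $\pi(i)>\pi(i+1)$. We write
\[
I_n(t)=\sum_{k}I_{n,k}t^k,\qquad J_n(t)=\sum_{k}J_{n,k}t^k
\]
for the sums of $t^{\des(\pi)}$ over all involutions and over the fixed-point free ones,
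respectively, with $I_0(t)=J_0(t)=1$. Table~\ref{tab} displays the smallest cases in the
form that we shall establish in general.

\begin{table}[h]
\caption{$I_n(t)$ and $J_{2n}(t)$ in terms of $w=1+t+t^2$.\label{tab}}
\begin{center}
{\footnotesize
\begin{tabular}{|l|l|l|}
\hline
$n$ & $I_n(t)$ & $J_{2n}(t)$\\\hline
1 & $1$ & $t$\\\hline
2 & $1+t$ & $tw$\\\hline
3 & $(1+t)^2=w+t$ & $tw^2+t^2w+3t^3$\\\hline
4 & $(1+t)(w+2t)$ & $tw^3+3t^2w^2+15t^3w+6t^4$\\\hline
5 & $w^2+4tw+5t^2$ & $tw^4+6t^2w^3+48t^3w^2+72t^4w+54t^5$\\\hline
\end{tabular}}
\end{center}
\end{table}

The symmetry of these polynomials is due to Strehl~\cite{Strehl}. After partial results
of Dukes~\cite{Dukes}, their unimodality was proved by Guo and Zeng~\cite{GZ}.
Brenti's stronger conjecture, that $I_n(t)$ is log-concave, is false~\cite{BBS}.
Guo and Zeng derive recurrences for the numbers $I_{n,k}$ and $J_{2n,k}$, deduce the
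symmetry, take differences in $k$ and sum by parts, with a separate argument at the
central coefficient. Their recurrences were later proved combinatorially by Li and
Liu~\cite{LL}. Confirming two conjectures from \cite{GZ}, Wang~\cite{Wang} showed that
$I_n(t)$ for $n\geq1$ and $J_{2n}(t)$ for $n\geq9$ are \emph{$\gamma$-positive}, that is,
nonnegative combinations of products $t^a(1+t)^j$ with a common center. This also yields
unimodality, but the proof needs delicate estimates and a computer check for
permutations of length up to $2000$.

The idea of this note is to allow one more factor, $1+t+t^2$. Unimodality is then still
evident, and the positivity that is hard to reach for the $\gamma$-coefficients
reduces to completing a square. Like Guo and Zeng, we take as known the formulas
of D\'esarm\'enien and Foata~\cite{DF} and of Gessel and Reutenauer~\cite{GR}:
\begin{align}
\sum_{n\geq0}\frac{I_n(t)\,u^n}{(1-t)^{n+1}}
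&=\sum_{r\geq0}t^r(1-u)^{-r-1}(1-u^2)^{-r(r+1)/2},\label{eq:gfI}\\[5pt]
\sum_{n\geq0}\frac{J_n(t)\,u^n}{(1-t)^{n+1}}
&=\sum_{r\geq0}t^r(1-u^2)^{-r(r+1)/2}.\label{eq:gfJ}
\end{align}
No other result on involutions is used. Section~2 reads off two recurrences from these
formulas, Section~3 proves the unimodality, and Section~4 contains some remarks
and a problem.

\section{Recurrence formulas for $I_n(t)$ and $J_{2n}(t)$}
We work with formal power series in $t^{1/2}$, and put
\[
D=t\frac{d}{dt},\qquad
F_n=\frac{t\,I_n(t)}{(1-t)^{n+1}},\qquad
G_n=\frac{t^{1/2}J_n(t)}{(1-t)^{n+1}}.
\]
The following recurrences are operator forms of those in \cite[Section~2]{GZ}, where
the logarithmic differentiation used below also appears.

\begin{lem}
For $n\geq2$ we have
\begin{align}
nG_n&=\bigl(D^2+n-\tfrac94\bigr)G_{n-2},\label{eq:recG}\\[5pt]
nF_n&=DF_{n-1}+(D^2+n-2)F_{n-2}.\label{eq:recF}
\end{align}
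\end{lem}
\begin{proof}
The series $\Phi=(1-u)^{-p}(1-u^2)^{-q}$ satisfies
$(1-u^2)\Phi'=\bigl(p+(p+2q)u\bigr)\Phi$.
By \eqref{eq:gfJ}, the coefficient of $t^s$ in $G=\sum_nG_nu^n$, for $s=r+\frac12$, is such
a series with $p=0$ and $p+2q=s^2-\frac14$. By \eqref{eq:gfI}, the coefficient of $t^s$ in
$F=\sum_nF_nu^n$, for $s=r+1$, is such a series with $p=s$ and $p+2q=s^2$.
As $Dt^s=st^s$, this means that
\[
(1-u^2)\,\partial_uG=u\bigl(D^2-\tfrac14\bigr)G,\qquad
(1-u^2)\,\partial_uF=(D+uD^2)F.
\]
Now take the coefficient of $u^{n-1}$.
\end{proof}

\section{Unimodality of $I_n(t)$ and $J_{2n}(t)$}
Set
\[
x=\frac{t}{(1-t)^2},\qquad y=\frac{1+t}{1-t},\qquad z=\frac{1+t+t^2}{(1-t)^2}.
\]
Then
\begin{equation}\label{eq:rules}
1=z-3x,\qquad y^2=x+z,\qquad Dx=xy,\qquad Dy=2x,\qquad Dz=3xy.
\end{equation}
Fix $\alpha>0$; we shall take $\alpha=\frac32$ for $G_n$ and $\alpha=1$ for $F_n$.
A \emph{monomial of weight} $d$ is a product
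\begin{equation}\label{eq:mono}
x^iy^jz^k=\frac{t^i(1+t)^j(1+t+t^2)^k}{(1-t)^d},\qquad d=2i+j+2k,
\end{equation}
in which $i-\alpha$, $j$ and $k$ are nonnegative integers. Let $\C_d$ be the set of
nonnegative linear combinations of monomials of weight $d$. When $i$ is an integer,
the numerator in \eqref{eq:mono} is a product of symmetric unimodal polynomials, so it is
symmetric and unimodal with center $d/2$. Our aim is therefore to place $F_n$ and $G_n$
in $\C_{n+1}$. The last three rules in \eqref{eq:rules} show that $D$ maps $\C_d$ into
$\C_{d+1}$. The constants in the recurrences are handled by the next lemma.

\begin{lem}\label{lem:key}
Let $M=x^iy^jz^k$ be a monomial of weight $n-1$, and put
\[
e(M)=(i-2)^2+(4i-3)j+6(i-1)k.
\]
If $c\geq0$ and $e(M)\geq 3c-3n+7$, then $(D^2+c)M\in\C_{n+1}$.
\end{lem}
\begin{proof}
Write $M=x^iN$ with $N=y^jz^k$. By the Leibniz rule,
\[
D^2M=(i^2y^2+2ix)M+2ix^i\,yDN+x^iD^2N,\qquad yDN=(2jx+3kxy^2/z)N.
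\]
Replace the two displayed factors $y^2$ by $x+z$, and add $cM=c(z-3x)M$. This gives
\[
(D^2+c)M=\bigl[i(i+2+4j+6k)-3c\bigr]\,xM+(i^2+c)\,zM+6ik\,x^2M/z+x^iD^2N.
\]
The last three terms lie in $\C_{n+1}$ (the one containing $1/z$ vanishes if $k=0$).
Since $n=2i+j+2k+1$, the bracket equals $e(M)+3n-7-3c$, which is nonnegative.
\end{proof}

\begin{thm}\label{thm:J}
For $n\geq1$, the polynomial $J_{2n}(t)$ is a nonnegative combination of the products
$t^a(1+t)^j(1+t+t^2)^k$ with $2a+j+2k=2n$. In particular, the sequence
$J_{2n,1},\ldots,J_{2n,2n-1}$ is symmetric and unimodal.
\end{thm}
\begin{proof}
Take $\alpha=\frac32$. Every monomial satisfies $e(M)\geq(i-2)^2\geq\frac14$, which is
the condition of Lemma~\ref{lem:key} for $c=n-\frac94$. Starting from $G_2=x^{3/2}$,
the recurrence \eqref{eq:recG} thus gives $G_n\in\C_{n+1}$ for all even $n\geq2$.
The claim follows from \eqref{eq:mono}, with $a=i-\frac12$.
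\end{proof}

\begin{thm}\label{thm:I}
For $n\geq1$, the polynomial $I_n(t)$ is a nonnegative combination of the products
$t^a(1+t)^j(1+t+t^2)^k$ with $2a+j+2k=n-1$. In particular, the sequence
$I_{n,0},\ldots,I_{n,n-1}$ is symmetric and unimodal.
\end{thm}
\begin{proof}
Take $\alpha=1$. Now $e(M)$ is a sum of three nonnegative integers, and it vanishes only
for $M=x^2$. Every other monomial satisfies $e(M)\geq1$, which is the condition of
Lemma~\ref{lem:key} for $c=n-2$. We have $F_1=x$, $F_2=xy$ and $F_3=xy^2$.
The monomial $x^2$ has weight $4$, so it could be needed only in $F_3$, and it does not
occur there. Hence \eqref{eq:recF} gives $F_n\in\C_{n+1}$ for all $n\geq1$ by induction.
The claim follows from \eqref{eq:mono}, with $a=i-1$.
\end{proof}

\section{Further remarks and open problems}
Computing with substitution rules such as \eqref{eq:rules} is the grammatical method of
Chen~\cite{Chen}. The pair $Dx=xy$, $Dy=2x$ is the transform of Dumont's
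grammar~\cite{Dumont} used by Ma, Ma and Yeh~\cite{MMY} for the $\gamma$-positivity of
the Eulerian polynomials. Working with $x$ and $y$ alone leads to the recurrences for the
$\gamma$-coefficients in \cite[Section~4]{GZ}. What we have added is the letter $z$,
together with Lemma~\ref{lem:key}. Its effect is already visible for $M=x^i$, where
\[
(D^2+c)M=(i^2+c)\,y^2M+(2i-4c)\,xM=(i^2+c)\,zM+(i^2+2i-3c)\,xM.
\]
In our recurrences $c$ is close to $2i$. The first form then has a negative coefficient,
which is the obstacle overcome in \cite{Wang}. In the second form the term $i^2$
absorbs the loss.

The same lemma applies to the descent polynomial $I_n^B(t)$ of the involutions in the
hyperoctahedral group. Moustakas~\cite[Theorem~1.1]{Moustakas} showed that
\[
\sum_{n\geq0}\frac{I_n^B(t)\,u^n}{(1-t)^{n+1}}
=\sum_{r\geq0}t^r(1-u)^{-2r-1}(1-u^2)^{-r^2}.
\]
As in Section~2, the series $H_n=t^{1/2}I_n^B(t)/(1-t)^{n+1}$ satisfy
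\[
nH_n=2DH_{n-1}+2(D^2+c)H_{n-2}\quad(n\geq2),\qquad c=\tfrac n2-\tfrac34,
\]
with $H_0=x^{1/2}$ and $H_1=x^{1/2}y$. For $\alpha=\frac12$ we find
\[
e(M)+3n-7-3c=\bigl(i-\tfrac12\bigr)^2+\tfrac12+\bigl(4i-\tfrac32\bigr)j+(6i-3)k>0.
\]
So $H_n\in\C_{n+1}$, and we recover the theorem of \cite{Moustakas} that $I_n^B(t)$ is
unimodal.

Finally, let $w=1+t+t^2$. Substituting $(1+t)^2=w+t$ in Theorems~\ref{thm:J}
and~\ref{thm:I} gives
\[
J_{2n}(t)=\sum_{k=1}^{n}g_{n,k}\,t^kw^{n-k},\qquad
I_n(t)=(1+t)^{n-1-2m}\sum_{k=0}^{m}f_{n,k}\,t^kw^{m-k},
\]
where $m=\lfloor(n-1)/2\rfloor$ and all coefficients are nonnegative. They are uniquely
determined and are integers, because the $k$th product in each expansion has lowest
term $t^k$. This property lies between unimodality and $\gamma$-positivity. Unlike the
latter, it holds for $J_{2n}(t)$ for every $n\geq1$.

\begin{prob}
Find sets of involutions counted by $f_{n,k}$ and by $g_{n,k}$.
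\end{prob}

\end{document}
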